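\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Termination with scaling without index bounds]{Termination of the K\"ahler MMP with scaling without index bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hacon and Wang that the minimal model program with scaling terminates for strongly $\Q$-factorial compact K\"ahler klt pairs with rational boundary. We show that every flip moves some bounded log discrepancy across any prescribed non-integral rational residue, and that this cannot happen infinitely often in a program with scaling.
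\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The minimal model program can now be run on compact K\"ahler varieties of any dimension. Hacon and Xie \cite{HX26} constructed its steps and proved the analogue of the termination theorem of \cite{BCHM10}, which concerns big boundaries. Hacon and Wang \cite[Theorem 1.1]{HW26} then removed the bigness hypothesis for klt pairs with rational boundary. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{t-main}
Let $X$ be a strongly $\Q$-factorial compact K\"ahler variety and let $B\geq0$ be a $\Q$-divisor with $(X,B)$ klt. If $\omega$ is a K\"ahler class and $K_X+B+\omega$ is nef, then every $(K_X+B)$-MMP with scaling of $\omega$ is finite.
\end{theorem}

We deduce it from a statement about a single flip. An \emph{integral valuation} is a valuation $v=k\ord_E$, where $k$ is a positive integer and $E$ is a prime divisor on a modification. Its log discrepancy is $A_{X,B}(v)=kA_{X,B}(E)$.

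\begin{theorem}\label{t-cross}
Let $(X,B)\dashrightarrow(X^+,B^+)$ be the flip of an extremal ray of a strongly $\Q$-factorial compact K\"ahler klt pair of dimension $n$. Let $d$ be a positive integer with $dB$ integral. For every $\alpha\in\Q\setminus\Z$ there are an integral valuation $v$ over $X$ and a number $t\leq 2n+2$ such that
\[A_{X,B}(v)\leq t\leq A_{X^+,B^+}(v)\qquad\text{and}\qquad dt\equiv\alpha\pmod\Z.\]
\end{theorem}

We know of two earlier proofs of Theorem \ref{t-main}. The one in \cite{HW26} builds on preprints of OpenAI, and its main input is OpenAI's theorem on valuations for cyclic group actions on algebraic klt germs, stated as \cite[Theorem 4.1]{HW26}. That theorem is carried to analytic germs by an equivariant algebraization. Together with a chain condition for multiplier ideals it bounds the Cartier indices along the program, and effective basepoint-freeness and regularity finish the argument. Hu and Liu \cite{HL26} obtain termination, even for dlt pairs with real coefficients, from OpenAI's theorem on good divisorial Zariski decompositions, which includes abundance.

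None of these ingredients is used here. Like both earlier proofs, ours starts from \cite{HX26}. Beyond that it uses the relative MMP for projective morphisms \cite{Fuj22}, the existence of free curves in the smooth locus of a klt Fano variety \cite{JLR25}, and classical results.

Several ideas are borrowed. The use of residues of bounded log discrepancies, the divisors $F_i$ of Section \ref{s-main}, and Steps 1 and 2 of Proposition \ref{p-acc} are adapted from \cite[\S\S3, 5]{HW26}. The description of a flip by a $\C^*$-action is due to Reid and Thaddeus \cite{Rei92,Tha96}. Lemma \ref{l-kollar} is the usual degeneration along a Koll\'ar component \cite{Xu14,LX20}. Section \ref{s-count} reads log discrepancies as codimensions of families of arcs, as in \cite{ELM04}. It is also related to the finite-dimensional models of \cite{GK00} and to the use of families of discs in the Nash problem \cite{FP12,dFD16}. Curves on Fano orbifolds were used to bound minimal log discrepancies of isolated cone singularities in \cite{LZ25}; see \cite{Lan26} for a different approach to such bounds.

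\subsection{Sketch of the proof}\label{ss-sketch}
Suppose that $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ is an infinite MMP with scaling of $\omega$, with scaling numbers $1=\lambda_0\geq\lambda_1\geq\cdots>0$. Let $B_i$ and $\omega_i$ be the transforms of $B$ and $\omega$, and put $D_i=K_{X_i}+B_i$ and $A_i=A_{X_i,B_i}$. We use the following properties of the program of \cite{HX26}.
\begin{itemize}
\item[(M1)] Each $(X_i,B_i)$ is a strongly $\Q$-factorial compact K\"ahler klt pair, and the morphisms $X_i\to Z_i\leftarrow X_{i+1}$ of each step are projective. All but finitely many steps are flips, since $\dim H^{1,1}_{\rm BC}$ is preserved by flips and lowered by divisorial contractions.
\item[(M2)] The class $D_i+\lambda_i\omega_i$ is nef. The classes $D_i+\lambda_{i+1}\omega_i$ and $D_{i+1}+\lambda_{i+1}\omega_{i+1}$ are pulled back from one class on $Z_i$.
\item[(M3)] For $0<\epsilon<1$, every $(K_X+B+\epsilon\omega)$-MMP with scaling of $(1-\epsilon)\omega$ is finite \cite[Theorems 1.5 and 5.16]{HX26}. Our program would be one if $\lim\lambda_i>\epsilon$. Hence $\lambda_i\to0$.
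\end{itemize}

Consider the integral valuations with $A_0(v)\leq2n+2$. Siu's theorem on Lelong numbers implies that the functions $A_i$ converge uniformly on this set, and that the values of the limit satisfy the ascending chain condition (Section \ref{s-acc}). So for small $\eta>0$ and $i\gg0$, no interval $[dA_i(v),dA_{i+1}(v)]$ meets $\Z-\eta$. This contradicts Theorem \ref{t-cross}.

To prove Theorem \ref{t-cross}, we write the two sides of the flip locally as quotients of a klt space $U$ of dimension $n+1$ by $\C^*$. We then need a valuation over $U$ with bounded log discrepancy and prescribed residue. A free curve of genus $g$ gives a map from a surface to $U$. The surface is fibred by curves in the smooth locus of $U$, and these degenerate to $b>g$ arcs, each with the prescribed residue (Section \ref{s-flip}). A dimension count shows that, after a deformation, the log discrepancies of the $b$ arcs have sum at most $(n+1)(b+g-1)$ (Section \ref{s-count}). One of them is therefore at most $2n+2$.

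\vskip.3cm
\noindent{\bf AI statement.} The argument and the text of this paper were produced by an AI model.

\section{Ascending chain condition}\label{s-acc}
Let $W$ be a compact K\"ahler manifold of dimension $n\geq2$. A \emph{model} of $W$ is a manifold with a projective bimeromorphic morphism to $W$. We identify divisors and classes on a model with their pullbacks to higher models.

We recall the properties of the Lelong numbers $\nu(T,x)$ of a closed positive $(1,1)$-current that we need; see \cite{Dem12}. They are upper semicontinuous under weak limits, and they do not decrease under pullback. For $\eta>0$, the set $\{x:\nu(T,x)\geq\eta\}$ is a proper analytic subset \cite{Siu74}. If $\varphi$ is a local potential of $T$ and $s\nu(T,x)<1$, then $e^{-2s\varphi}$ is integrable near $x$ \cite{Sko72}. By change of variables this gives
\begin{equation}\label{e-skoda}
v(T)\leq A_W(v)\,\nu(T,x)\qquad\text{for every $x$ in the centre of $v$},
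\end{equation}
where $\ord_E(T)$ is the generic Lelong number along $E$ of the pullback of $T$.

\begin{proposition}\label{p-acc}
Let $0\leq F_1\leq F_2\leq\cdots$ be $\R$-divisors on models of $W$ whose pushforwards to $W$ are supported on one fixed divisor. Suppose that $\theta_i-[F_i]$ is nef for a bounded sequence $\theta_i\in H^{1,1}(W,\R)$. Fix $c>0$, let $\mathcal V$ be the set of integral valuations with $A_W(v)\leq c$, and put $\sigma(v)=\sup_iv(F_i)$. Then $\sigma(\mathcal V)$ is bounded and satisfies the ascending chain condition, and $v(F_i)\to\sigma(v)$ uniformly on $\mathcal V$.
\end{proposition}
\begin{proof}
We show that every sequence $v_j\in\mathcal V$ has a subsequence for which there are real numbers $a_i$, converging to some $a<\infty$, with
\begin{equation}\label{e-claim}
v_j(F_i)\geq a_i\quad\text{for all }i,j,\qquad\qquad\lim_j\sigma(v_j)=a.
\end{equation}
This implies boundedness. It gives $\sigma(v_j)\geq a$, so the $\sigma(v_j)$ cannot strictly increase. It also gives $\sigma(v_j)-v_j(F_j)\leq\sigma(v_j)-a_j\to0$ along the subsequence, which proves uniform convergence.

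\smallskip
\noindent{\bf Step 1.} Choose a model $W'$ and an integer $k>0$ such that $A_{W'}(v_j)=k$ for infinitely many $j$, with $k$ as small as possible. Keep only these $j$, and let $\Xi_j\subset W'$ be the centre of $v_j$. An analytic subset of codimension at least two contains $\Xi_j$ for only finitely many $j$. Otherwise a log resolution $W''\to W'$ of its ideal would have $A_{W''}(v_j)=k-v_j(K_{W''/W'})<k$ for infinitely many $j$.

\smallskip
\noindent{\bf Step 2.} Realize $F_i$ on a model $\mu_i:Y_i\to W'$, and let $F_i'=\mu_{i*}F_i$. By the negativity lemma, $F_i=F_i'+R_i$ with $R_i$ effective and $\mu_i$-exceptional. The $F_i'$ increase, and they involve only finitely many prime divisors $Q$. Fix a K\"ahler class $\kappa$ on $W'$. The class $\beta_i=\theta_i-[F'_i]$ is the pushforward of a nef class, so $F_i'\cdot\kappa^{n-1}\leq\theta_i\cdot\kappa^{n-1}$. Hence the $F_i'$ converge and the $\beta_i$ are bounded.

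The integers $v_j(Q)$ lie between $0$ and $k/\operatorname{lct}(W',Q)$, so we may assume that they do not depend on $j$. Then $a_i:=v_j(F_i')$ does not depend on $j$, increases to a finite limit $a$, and satisfies $a_i\leq v_j(F_i)$.

\smallskip
\noindent{\bf Step 3.} If \eqref{e-claim} fails, we may assume that $\sigma(v_j)>a+\eta$ for all $j$ and some $\eta>0$. For each $j$ we then have $v_j(R_i)>\eta$ when $i\gg0$.

Choose an effective $\mu_i$-exceptional $\R$-divisor $G_i$ with $\kappa-[G_i]$ K\"ahler on $Y_i$. The class $\beta_i+\kappa-[R_i+G_i]$ contains a K\"ahler form $\Omega_i$. The positive current $T_i=\mu_{i*}\Omega_i$ has class $\beta_i+\kappa$, is smooth outside a subset of codimension two, and pulls back to $\Omega_i+[R_i+G_i]$. By \eqref{e-skoda} on $W'$,
\begin{equation}\label{e-lelong}
\nu(T_i,x)\geq\eta/k\qquad\text{for all $x\in\Xi_j$, once $i$ is large in terms of $j$}.
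\end{equation}
Let $\Xi\subseteq W'$ be an irreducible analytic subset of least dimension that contains $\Xi_j$ for infinitely many $j$. By Step 1 it has codimension at most one. So the $T_i$ can be pulled back to a K\"ahler resolution $\widetilde\Xi\to\Xi$. The pullbacks have bounded classes, hence bounded mass, and a subsequence converges weakly to a closed positive current $T$. By \eqref{e-lelong}, the proper analytic subset $\{\nu(T,\cdot)\geq\eta/k\}$ of $\widetilde\Xi$ contains the preimage of every $\Xi_j\subseteq\Xi$. Some irreducible component of its image contains $\Xi_j$ for infinitely many $j$, contrary to the choice of $\Xi$.
\end{proof}

\section{Discrepancy bounds}\label{s-count}
In this section we obtain a valuation of small log discrepancy from a map of a surface into a klt germ.

Let $C$ be a smooth projective curve of genus $g$, and let $L$ be a line bundle on $C$ of degree $b\geq2g+1$. Put $R=\bigoplus_{k\geq0}H^0(C,L^k)$, and let $S=\Spec R$ be the cone, with vertex $0$. Let $\tau\in R_1$ have simple zeros, so that $\{\tau=0\}\subset S$ consists of $b$ lines.

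\begin{proposition}\label{p-count}
Let $(U,o)$ be a klt analytic germ of dimension $N$. Let $u$ be a holomorphic function whose divisor is $q$ times an integral Weil divisor, where $q$ is a positive integer, and let $a\in\Z\setminus q\Z$. Suppose that $f:(S,0)\to(U,o)$ is holomorphic, that $f(S\setminus0)\subset U_{\rm reg}$, and that on each line of $\{\tau=0\}$ the order of $u\circ f$ at $0$ is finite and congruent to $a$ modulo $q$. Then over any small representative of $U$ there is an integral valuation $w$ with
\[A_U(w)\leq2N\qquad\text{and}\qquad w(u)\equiv a\pmod q.\]
\end{proposition}
\begin{proof}
Choose $x\in R_1$ having no common zero with $\tau$. The ring $R$ is Cohen--Macaulay, so it is free of rank $b$ over $\C[\tau,x]$; fix a homogeneous basis. The normalization of $R/\tau R$ is $\C[x]^b$. By the sequences $0\to L^{k-1}\to L^k\to\C^b\to0$, the quotient $\C[x]^b/(R/\tau R)$ has dimension $b-1$ in degree zero, $g$ in degree one, and $0$ in higher degrees. Its total dimension is
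\[\delta=b+g-1<2b.\]
For small $t\in\C$ put $C_t=\{\tau=t,\ |x|\leq1\}\subset S$. This curve is smooth if $t\neq0$, and $C_0$ is a union of $b$ discs. Zeros of functions on $C_0$ are always counted on the normalization.

Let $\mathcal B$ be the Banach algebra of continuous functions on $\{|x|\leq1\}$ that are holomorphic in the interior, and let $\mathcal B_t$ be the same algebra for $C_t$. Our basis identifies each $\mathcal B_t$ with $\mathcal B^b$, with a multiplication that is polynomial in $t$.

\smallskip
\noindent{\bf Step 1.} We construct a finite-dimensional space of maps $C_t\to U$.

Embed $(U,o)$ in $(\C^N\times\C^e,0)$, with general linear coordinates $(z,y)$. Choose $e$ equations $\Phi=(\Phi_1,\ldots,\Phi_e)$ in the ideal of $U$ such that $J=\det(\partial\Phi/\partial y)$ does not vanish identically on the image of any of the $b$ lines. Near a point of $U$ where $J\neq0$, the space $U$ is smooth and equal to $\{\Phi=0\}$. Let $\Lambda$ be the divisor of $dz_1\wedge\cdots\wedge dz_N$ on $U$. It is effective, $\Q$-Cartier, and supported in $\{J=0\}$.

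Compose $f$ with a contracting homothety of $S$. We may then assume that $f_t=f|_{C_t}$ is defined and has small norm, and that $J\circ f_0$ and $u\circ f_0$ vanish only at the vertex. Let $l$ be the number of zeros of $J\circ f_0$, with multiplicity, and let $\rho=\deg f_0^*\Lambda$. By the argument principle, both numbers are the same for all maps $C_t\to U$ close to $f_0$. Fix an integer $m>\rho+l$. Let $H\subset\mathcal B^{bN}=\mathcal B_t^N$ be the space of vectors of polynomials in $x$ of degree less than $m$.

For $(t,h)\in\C\times H$ near the origin, consider the equation
\[\Phi(z\circ f_t+h,\ y)=0,\qquad y\in\mathcal B_t^e\text{ near }y\circ f_0.\]
Its derivative in $y$ at the initial point is multiplication by the matrix $(\partial\Phi/\partial y)\circ f_0$, which is invertible away from the vertex. The derivative is therefore injective, with closed image of finite codimension. By the implicit function theorem, the equation taken modulo a complement of this image has a unique solution $y(t,h)$, holomorphic in $(t,h)$. The finitely many remaining equations define an analytic set $\mathcal M$ near the origin of $\C\times H$.

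A point of $\mathcal M$ gives a map $\gamma_{t,h}:C_t\to\{\Phi=0\}$. It sends $\partial C_t$ into $U$ because $J\neq0$ on $f(\partial C_0)$, and so it sends $C_t$ into $U$ by the maximum principle. Thus $\mathcal M$ parametrizes the maps $\gamma:C_t\to U$ near $f_0$ with $z\circ\gamma-z\circ f_t\in H$.

\smallskip
\noindent{\bf Step 2.} For small $t\neq0$, we show that the fibre $\mathcal M_t$ has codimension at most $\rho$ in $H$ at $h=0$.

On an open Riemann surface containing $C_t$, the bundle $f^*T_U$ is trivial and is a direct summand of $\OO^{N+e}$. So there are linear maps $\pi_p:\C^{N+e}\to\C^N$, holomorphic in $p$, which are isomorphisms on $T_{f(p)}U$. For small $\xi\in\mathcal B_t^N$, let $\gamma_\xi(p)$ be the point of $U$ near $f(p)$ with $\pi_p(\gamma_\xi(p)-f(p))=\xi(p)$. Consider the holomorphic map
\[\xi\longmapsto z\circ\gamma_\xi-z\circ f_t\in\mathcal B_t^N.\]
Its derivative at $0$ is multiplication by a matrix whose determinant has divisor $f_t^*\Lambda$. This derivative is injective with cokernel of dimension $\rho$, so the image of the map is a submanifold germ of codimension $\rho$. Its intersection with $H$ is defined by $\rho$ equations and lies in $\mathcal M_t$.

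\smallskip
\noindent{\bf Step 3.} We pass to $t=0$.

Some irreducible component $M$ of $\mathcal M$ satisfies the bound of Step 2 at a sequence of points $(t,0)$ with $0\neq t\to0$. The function $t$ is nonconstant on $M$, so all its nonempty fibres have pure dimension $\dim M-1$. Therefore $M_0=M\cap\{t=0\}$, which contains the origin, has codimension at most $\rho$ in $H$.

The points of $M$ whose curves meet $U_{\rm sing}$ form an analytic subset, by the proper mapping theorem. This subset omits the points $(t,0)$ with $t\neq0$. Hence each $\gamma=\gamma_{0,h}$ with $h\in M_0$ is a limit of maps $C_t\to U_{\rm reg}$. On $U_{\rm reg}$ the divisors $\Lambda$ and $\frac1q\Div(u)$ are Cartier. The argument principle on a small disc now gives
\begin{equation}\label{e-int}
\ord_p\gamma^*\Lambda\in\Z,\qquad\ord_p(u\circ\gamma)\in q\Z\qquad\text{for }p\in C_0\setminus0.
\end{equation}
Let $0_1,\ldots,0_b$ be the centres of the $b$ discs. On each disc, $u\circ\gamma$ has as many zeros as $u\circ f_0$. So \eqref{e-int} implies
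\begin{equation}\label{e-res}
\ord_{0_i}(u\circ\gamma)\equiv a\pmod q\qquad\text{for }1\leq i\leq b.
\end{equation}

\smallskip
\noindent{\bf Step 4.} We estimate the same codimension using tangent vectors.

Let $\pi:\widetilde U\to U$ be a projective resolution which is an isomorphism over $U_{\rm reg}$ and for which $\Sigma=\pi^{-1}(U_{\rm sing})=\sum E_j$ is a simple normal crossing divisor. Let $\mathbb D$ be the disjoint union of the $b$ open discs. Take a ball $M'$ in the smooth locus of $M_0$ and consider the evaluation map $M'\times\mathbb D\to U$. The zero divisor of $J$ in $M'\times\mathbb D$ is finite of degree $l$ over $M'$. It contains the indeterminacy locus of the lift to $\widetilde U$, which has codimension at least two and so does not dominate $M'$.

Replace $M'$ by a general smaller ball. The lift is then holomorphic, and the preimage of $\Sigma$ is a disjoint union of graphs $x=x(h)$, where each function $x(h)$ is either identically zero or nowhere zero. Let $k\leq l$ be the number of graphs of the second kind. Fixing the values of these $k$ functions and passing to a smooth piece, we get a submanifold $M''\subset H$ of codimension at most $\rho+k$. Along $M''$, the divisors $\gamma_{0,h}^*E_j$ on $\mathbb D$ do not depend on $h$.

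Fix $h\in M''$ and write $\gamma:\mathbb D\to\widetilde U$ for the lifted map. Since the divisors $\gamma^*E_j$ do not move, the derivative of $\gamma$ along any tangent vector of $M''$ is a section of $\gamma^*T_{\widetilde U}(-\log\Sigma)$. Hence $T_hM''$ lies in the kernel of the natural map
\[H\longrightarrow Q:=\operatorname{coker}\bigl(dz:\gamma^*T_{\widetilde U}(-\log\Sigma)\to\OO_{\mathbb D}^N\bigr).\]
So the image of $H$ in $Q$ has dimension at most $\rho+k$.

As a section of $K_{\widetilde U}+\Sigma$, the form $dz_1\wedge\cdots\wedge dz_N$ has divisor $\pi^*\Lambda+\sum A_U(E_j)E_j$. The length of $Q$ at $p\in\mathbb D$ is therefore
\[\ord_p\gamma^*\Lambda+A_p,\qquad\text{where }A_p:=\sum_jA_U(E_j)\ord_p\gamma^*E_j.\]
At each of the $k$ points $p\neq0_i$ that map to $\Sigma$, the number $A_p$ is positive because $U$ is klt, and it is an integer by \eqref{e-int}. Thus
\[\dim Q\geq\rho+k+\sum_{i=1}^bA_{0_i}.\]

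Let $Q_s\subseteq Q$ be the image of the vectors in $\mathcal B_0^N=\mathcal B^{bN}$ whose entries are polynomials of degree less than $s$. Since $Q_{s+1}=Q_1+xQ_s$, these spaces increase strictly until they stabilize. The image of $H$ is $Q_m$, and $\dim Q_m\leq\rho+k<m$. So $Q_m$ is the image of all of $(R/\tau R)^N$. The normalization $(\C[x]^b)^N$ surjects onto $Q$, and hence $\dim Q\leq\rho+k+N\delta$. Comparing the two bounds gives
\[\sum_{i=1}^bA_{0_i}\leq N\delta<2Nb.\]

\smallskip
\noindent{\bf Step 5.} Choose $i$ with $A_{0_i}\leq2N$, and put $m_j=\ord_{0_i}\gamma^*E_j$. The strict transform of $\Div(u)$ is divisible by $q$, so \eqref{e-res} gives $\sum m_j\ord_{E_j}(u)\equiv a\pmod q$. In particular some $m_j$ is positive. Let $w$ be the monomial valuation with weights $m_j$ along the stratum of $\Sigma$ through $\gamma(0_i)$. It is $\gcd(m_j)$ times the order along the exceptional divisor of a weighted blowup, so it is an integral valuation. It satisfies $A_U(w)=A_{0_i}$ and $w(u)\equiv\sum m_j\ord_{E_j}(u)\equiv a\pmod q$.
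\end{proof}

\section{\texorpdfstring{Flips and quotients by $\C^*$}{Flips and quotients by C*}}\label{s-flip}
In this section we prove Theorem \ref{t-cross}. We need two results on algebraic varieties.

\begin{theorem}[{\cite[Theorem 1.3 and Proposition 2.7]{JLR25}}]\label{t-free}
Let $P$ be a complex klt Fano variety. There is a smooth projective curve $C$, of genus $g$ say, such that for every $k\geq0$ there is a morphism $\phi:C\to P_{\rm reg}$ for which all quotients of $\phi^*T_P$ of positive rank have slope at least $2g+k$. It may be chosen to avoid a given closed subset of codimension at least two, and not to lie in a given divisor.
\end{theorem}

\begin{proposition}[{\cite[Proposition 42]{Kol04}}]\label{p-cone}
Let $P$ be a normal projective variety and $H$ an ample $\Q$-divisor. Put $\Theta=\sum(1-1/m_i)P_i$, where $m_i$ is the denominator of the coefficient of the prime divisor $P_i$ in $H$. Then $\Spec\bigoplus_{k\geq0}H^0(P,\lfloor kH\rfloor)$ is klt if and only if $(P,\Theta)$ is klt and $-(K_P+\Theta)\sim_\Q cH$ for some $c>0$.
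\end{proposition}

Recall that every normal affine cone with a faithful $\C^*$-action has this form, and that the $m_i$ are the orders of the stabilizers along the corresponding divisors. We also use the analytic versions, for klt pairs and projective bimeromorphic morphisms, of Kawamata--Viehweg vanishing, the basepoint-free theorem and the existence of log canonical models. They hold after shrinking the base around a point \cite{Fuj22}.

\subsection{The graded algebra of a flip}
Write the flip of Theorem \ref{t-cross} as $X^-\to Z\leftarrow X^+$, with $(X^-,B^-)=(X,B)$. Put $D^\pm=K_{X^\pm}+B^\pm$ and $A^\pm=A_{X^\pm,B^\pm}$. Fix a compact common log resolution $Y$. Let $\Sigma=\sum E_j$ be a simple normal crossing divisor on $Y$ containing the exceptional locus of $Y\to Z$ and the strict transform of $B$.

Let $\zeta\in Z$ be the image of a flipping curve. From now on $Z$ denotes a small Stein neighbourhood of $\zeta$. Fix a nonzero section $\eta$ of $\omega_Z$, use it to define all canonical divisors over $Z$, and put $D_Z=K_Z+B_Z\geq0$. Write
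\[\alpha=-a/q,\qquad r=dq,\]
where $a\in\Z$ and $q>0$ is so divisible that $rD^+$ and $-rD^-$ are Cartier and very ample over $Z$. Let $u$ be a variable, and define
\[p:U=\operatorname{Specan}_Z\bigoplus_{m\in\Z}\OO_Z(mrD_Z)u^m\longrightarrow Z.\]
The two halves of this algebra are the section algebras of $rD^+$ and $-rD^-$, so it is finitely generated. The grading defines a $\C^*$-action on $U$. We write $\mathcal A=\bigoplus\mathcal A_m$ for the stalk of the algebra at $\zeta$.

The space $U$ has dimension $n+1$. It is normal, because the stalks of the algebra are intersections of valuation rings. Over $Z_{\rm reg}$ it is a $\C^*$-bundle. The open set where some element of positive (respectively negative) degree is nonzero is a $\C^*$-bundle over $X^+$ (respectively $X^-$). The rest of $U$ is the fixed locus, which embeds in $Z_{\rm sing}$. As $X^\pm\to Z$ are small, $p^{-1}(Z_{\rm sing})$ has codimension at least two. In particular, Weil divisors pull back from $Z$ to $U$.

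Since $D_Z$ is not $\Q$-Cartier at $\zeta$, we have $\mathcal A_m\mathcal A_{-m}\subset\mathfrak m_\zeta$ for $m\neq0$. So $\mathfrak m=\mathfrak m_\zeta\oplus\bigoplus_{m\neq0}\mathcal A_m$ is a maximal ideal. It defines a fixed point $o\in U$, and the $\mathfrak m$-adic completion of $\mathcal A$ is $\widehat\OO_{U,o}$.

Put $B_U=p^*B_Z$. Computing over $Z_{\rm reg}$, we find
\begin{equation}\label{e-U}
K_U:=\Div(\eta\wedge du/u)=p^*K_Z,\qquad\Div(u)=r(K_U+B_U).
\end{equation}
Thus $u$ is holomorphic and its divisor is divisible by $q$. Because the flipping contraction is extremal, $B\equiv_ZcD^-$ for some $c\in\Q$. By the basepoint-free theorem $B_Z-cD_Z$ is $\Q$-Cartier. It follows from \eqref{e-U} that $B_U$ and $K_U$ are $\Q$-Cartier.

\begin{lemma}\label{l-transfer}
Let $w$ be an integral valuation over an open subset of $U$. Then $A_{U,B_U}(w)+w(u)/r\in\Z$. Moreover there are an integer $c\geq0$ and a valuation $v$ over the compact space $X$, either integral or trivial, with
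\[A^-(v)\leq A_{U,B_U}(w)-c\leq A^+(v).\]
The pair $(U,B_U)$, and hence $U$, is klt.
\end{lemma}
\begin{proof}
We may assume that $w=\ord_G$ for a divisor $G$ on a resolution. By \eqref{e-U},
\[A_{U,B_U}(w)=1+\ord_G(\eta\wedge du/u)-w(u)/r,\]
which proves the first assertion. The induced meromorphic map to $Y$ is holomorphic at a general point of $G$; let $y\in Y$ be the image of such a point. Let $v$ be the monomial valuation with weights $w(E_j)$ along the stratum of $\Sigma$ through $y$. Then $A^\pm(v)=\sum w(E_j)A^\pm(E_j)$.

Let $\theta$ generate $\omega_Y(\Sigma)$ at $y$. The form $\theta\wedge du/u$ is a wedge product of logarithmic one-forms, so $c:=1+\ord_G(\theta\wedge du/u)\geq0$. The divisor of the function $\eta/\theta$ is $K_Y+\Sigma$, which is the pullback of $D^\pm$ plus $\sum A^\pm(E_j)E_j$. Hence, for both signs,
\[A_{U,B_U}(w)-c=A^\pm(v)+w(D^\pm)-w(u)/r.\]
Choose sections $h_\pm$ of $\OO_Z(\pm rD_Z)$ that generate $\OO_{X^\pm}(\pm rD^\pm)$ at the image of $y$. Then $w(h_\pm)=\mp rw(D^\pm)$, and $h_\pm u^{\pm1}$ is holomorphic on $U$. This gives $w(D^+)\leq w(u)/r\leq w(D^-)$, and the inequalities follow.

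If $v$ is nontrivial, then $A_{U,B_U}(w)\geq A^-(v)>0$. If $v$ is trivial, then $y\notin\Sigma$. So $U$ is smooth and $B_U=0$ at a general point of the centre of $w$, and again $A_{U,B_U}(w)>0$.
\end{proof}

\subsection{Degeneration to a cone}
The next lemma is well known for algebraic germs; see \cite[Lemma 1]{Xu14} and \cite[\S2.4]{LX20}. We recall the proof, which works unchanged in our setting.

\begin{lemma}\label{l-kollar}
There is a prime divisor $E$ over $o$ such that the ideals $\{h\in\mathcal A:\ord_E(h)\geq k\}$ are homogeneous, the associated graded ring $\mathcal G$ is finitely generated over $\C$, and $V=\Spec\mathcal G$ is klt of dimension $n+1$.
\end{lemma}
\begin{proof}
Let $\mu:\widetilde U\to U$ be a functorial log resolution of the maximal ideal of $o$ over a neighbourhood invariant under the unit circle \cite{Wlo09}. The circle acts on $\widetilde U$ and preserves each exceptional prime divisor $G_j$. So the valuation ideals of each $G_j$ are homogeneous.

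Perturb and rescale the divisor defined by the maximal ideal. This gives an effective $\Q$-divisor $M=\sum M_jG_j$ such that $-M$ is $\mu$-ample and $M_j\leq A_U(G_j)$, with equality for exactly one divisor $E$, which lies over $o$. After shrinking $U$, choose a general effective $\Gamma\sim_\Q-M$ with small coefficients. Then $(U,\mu_*\Gamma)$ is log canonical and $E$ is its only log canonical place.

Put $\Theta=\sum\max\{0,1-A_U(G_j)+M_j\}G_j$. For small rational $\epsilon>0$ the pair $(\widetilde U,\Gamma+\Theta-\epsilon E)$ is klt. Its adjoint divisor is $\Q$-linearly equivalent over $U$ to $G-\epsilon E$, where $G$ is effective, exceptional and does not contain $E$. Its log canonical model over $U$ is therefore
\[U'=\operatorname{Projan}\bigoplus_{k\geq0}\mu_*\OO_{\widetilde U}(-kE).\]
The exceptional locus of $U'\to U$ is $E$, and $-E$ is relatively ample. The pair $(U',E)$ is plt, since $E$ is the only log canonical place of $(U,\mu_*\Gamma)$.

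By Kawamata--Viehweg vanishing, the degree $k$ part of $\mathcal G$ is the space of sections of $\OO_{U'}(-kE)/\OO_{U'}(-(k+1)E)$. The sheaves $\OO_{U'}(-kE)$ are Cohen--Macaulay (see \cite[Corollary 5.25]{KM98}), so this quotient is a reflexive sheaf on $E$. It is $\OO_E(\lfloor kH\rfloor)$, where $H=-E|_E$, and the denominators of $H$ give the different $\operatorname{Diff}_E(0)$. By adjunction, $(E,\operatorname{Diff}_E(0))$ is klt and $-(K_E+\operatorname{Diff}_E(0))\sim_\Q A_U(E)H$. Now apply Proposition \ref{p-cone}.
\end{proof}

\begin{proposition}\label{p-surface}
There are $C$, $L$, $\tau$ and $f:(S,0)\to(U,o)$ satisfying the hypotheses of Proposition \ref{p-count} for the function $u$ and the integers $q$ and $a$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We use the $\C^*$-action to prescribe the residue.

The ring $\mathcal G$ of Lemma \ref{l-kollar} is bigraded. Give a nonzero element $h\in\mathcal A_m$ the weight
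\[e\ord_E(h)+am,\]
where $e$ is a multiple of $q$, so large that a finite set of bihomogeneous generators of $\mathcal G$ has positive weights. Let $\mathcal F^l\subset\mathcal A$ be spanned by the homogeneous elements of weight at least $l$. Then $\mathcal F^0=\mathcal A$ and $\mathcal F^1=\mathfrak m$, and the associated graded ring is $\mathcal G$, graded by weight. We use only this grading from now on, and write $\operatorname{in}(h)$ for initial forms. The weight of $u$ is congruent to $a$ modulo $q$.

Let $I\subset\mathcal A$ be generated by the ideal of $Z_{\rm sing}$. Its zero set contains $U_{\rm sing}$ and has dimension at most $n-1$. Since $\mathfrak m^l\subset\mathcal F^l$, we have $\dim_\C\mathcal A/(I+\mathcal F^l)=O(l^{n-1})$. So the zero set of $\operatorname{in}(I)$ has codimension at least two in $V$. Let $V^\circ$ be its complement in $V_{\rm reg}$.

\smallskip
\noindent{\bf Step 2.} We map a cone to $V$.

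Let $P=\Proj\mathcal G[x_1,x_2]$, with $x_1$ and $x_2$ of degree one. The cone $V\times\C^2$ is klt, and the two new variables make the action free in codimension one. By Proposition \ref{p-cone}, $P$ is a klt Fano variety and $-K_P$ is a positive rational multiple of $\OO(1)$. The open set $P^\circ=(V^\circ\times(\C^2\setminus0))/\C^*$ has complement of codimension at least two.

Apply Theorem \ref{t-free} with $k\gg0$. We get $\phi:C\to P^\circ$, with image not contained in $\{\operatorname{in}(u)=0\}$, such that $L=\phi^*\OO(1)$ has degree at least $2g+1$. Let $S=\Spec R$ be the cone over $(C,L)$ and put $S^*=S\setminus0$. Then $\phi$ induces an equivariant map $\psi:S\to V$ with $\psi(S^*)\subset V^\circ$ and $\psi^*\operatorname{in}(u)\neq0$.

The bundle $\psi^*T_V$ on $S^*$ descends to a bundle $\mathcal T$ on $C$, which fits in the Euler sequence
\[0\to\OO_C\to\mathcal T\oplus L^{\oplus2}\to\phi^*T_P\to0.\]
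For $m\geq1$, the bounds on degree and slopes give $H^1(L^m)=H^1(\phi^*T_P\otimes L^m)=0$. Therefore
\begin{equation}\label{e-H1}
H^1(C,\mathcal T\otimes L^m)=0\qquad\text{for all }m\geq1.
\end{equation}

\smallskip
\noindent{\bf Step 3.} We lift $\psi$ from $V$ to $U$.

Let $\mathcal R=\bigoplus_{l\in\Z}\mathcal F^ls^{-l}$, graded by $l$, so that $s$ has degree $-1$. The scheme $V_m=\Spec\mathcal R/(s^{m+1})$ is flat and of finite type over $\C[s]/(s^{m+1})$, with closed fibre $V$. It is therefore smooth over this ring along $V^\circ$. We extend $\psi$ inductively to equivariant morphisms
\[S^*\times\Spec\C[s]/(s^{m+1})\longrightarrow V_m\]
over $\C[s]/(s^{m+1})$. By smoothness, the extension from order $m-1$ to order $m$ exists locally on $C$. Two extensions differ by $s^m$ times a derivation that raises degrees by $m$, that is, by a section of $\mathcal T\otimes L^m$. By \eqref{e-H1} the local extensions can be adjusted so that they glue.

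We have $H^0(S^*,\OO)=R$. So in the limit, for $h\in\mathcal F^l$, the element $hs^{-l}$ is sent to a series $\sum_{j\geq0}h_{l+j}s^j$ with $h_{l+j}\in R_{l+j}$. Setting $s=1$ gives a homomorphism $\mathcal A\to\widehat\OO_{S,0}$ of the form
\begin{equation}\label{e-lead}
h\longmapsto\psi^*\operatorname{in}(h)+\text{terms of higher degree}.
\end{equation}
It sends $\mathfrak m$ into the maximal ideal, so it defines a formal map $(S,0)\to(U,o)$. By Artin's theorem \cite{Art68}, a formal map of analytic germs agrees to any given order with a holomorphic map $f$.

Choose finitely many elements of $I$ whose initial forms generate $\operatorname{in}(I)$. Choose $f$ so that $f^*$ satisfies \eqref{e-lead} for these elements and for $u$. The pullbacks by $\psi$ of these generators have no common zero on $S^*$. Hence the zero set of $f^*I$ is the vertex, and $f(S\setminus0)\subset U_{\rm reg}$. Finally, choose $\tau\in H^0(C,L)$ with simple zeros, none of which is a zero of $\psi^*\operatorname{in}(u)$. On each line of $\{\tau=0\}$, the order of $u\circ f$ is the weight of $u$, which is congruent to $a$ modulo $q$.
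\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cross}]
By Propositions \ref{p-surface} and \ref{p-count}, there is an integral valuation $w$ over a neighbourhood of $o$ with $A_U(w)\leq2n+2$ and $w(u)\equiv a\pmod q$. Take $v$ and $c$ from Lemma \ref{l-transfer}, and put $t=A_{U,B_U}(w)-c$. Then $A^-(v)\leq t\leq A^+(v)$ and $t\leq A_U(w)\leq2n+2$. Moreover
\[dt\equiv-w(u)/q\equiv\alpha\pmod\Z.\]
In particular $t\neq0$, so $v$ is not trivial.
\end{proof}

\section{Proof of the main result}\label{s-main}
\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that the program is infinite, and keep the notation of Subsection \ref{ss-sketch}. Let $n=\dim X$, let $W\to X$ be a projective log resolution of $(X,B)$, and fix a positive integer $d$ with $dB$ integral.

On a model of $W$ dominating $X_k$ and $X_{k+1}$, let $\Delta_k\geq0$ be the difference of the pullbacks of $D_k$ and $D_{k+1}$, so that $v(\Delta_k)=A_{k+1}(v)-A_k(v)$. By (M2), on this model $\omega_{k+1}-\omega_k=[\Delta_k]/\lambda_{k+1}$. Summing over $k<i$, we obtain
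\[(D_0+\lambda_i\omega)-[F_i]=D_i+\lambda_i\omega_i,\qquad F_i:=\sum_{k<i}\Bigl(1-\frac{\lambda_i}{\lambda_{k+1}}\Bigr)\Delta_k.\]
This class is nef, and the $F_i$ are effective and increasing. Their pushforwards to $W$ are supported on the divisors that are exceptional over some $X_i$, and by (M1) there are finitely many of these. So Proposition \ref{p-acc} applies with $\theta_i=D_0+\lambda_i\omega$. Since $\lambda_i\to0$ by (M3), we have
\begin{equation}\label{e-squeeze}
v(F_i)\leq A_i(v)-A_0(v)\leq\sum_{k\geq0}v(\Delta_k)=\sigma(v).
\end{equation}

Let $\mathcal V$ be the set of integral valuations with $A_0(v)\leq2n+2$. The crepant boundary on $W$ is at most $1-\epsilon$ times a reduced simple normal crossing divisor, for some $\epsilon>0$. Hence $A_0\geq\epsilon A_W$, and $A_W$ is bounded on $\mathcal V$. Since $D_0$ is $\Q$-Cartier, $A_0$ takes finitely many values on $\mathcal V$. Put $A_\infty=A_0+\sigma$. By Proposition \ref{p-acc} and \eqref{e-squeeze}, the $A_i$ increase uniformly to $A_\infty$ on $\mathcal V$, and $A_\infty(\mathcal V)$ is bounded and satisfies the ascending chain condition. So there is a rational number $0<\eta<1$ with
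\begin{equation}\label{e-gap}
dA_\infty(v)\notin[k-\eta,k)\qquad\text{for all $v\in\mathcal V$ and $k\in\Z$}.
\end{equation}

Choose $i$ so large that $X_i\dashrightarrow X_{i+1}$ is a flip and $d(A_\infty-A_i)<\eta$ on $\mathcal V$. Theorem \ref{t-cross}, applied with $\alpha=-\eta$, gives an integer $k$ and an integral valuation $v$ with $A_i(v)\leq2n+2$ and $dA_i(v)\leq k-\eta\leq dA_{i+1}(v)$. As $A_0\leq A_i$, we have $v\in\mathcal V$. Then
\[k-\eta\leq dA_{i+1}(v)\leq dA_\infty(v)<dA_i(v)+\eta\leq k,\]
which contradicts \eqref{e-gap}.
\end{proof}

\end{document}
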